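\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\lra}{\leftrightarrows}

\title{Strong Tree Covers for Directed Graphs: \\ A Short Proof via Chains of Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chechik and Lifshitz [arXiv'26] recently carried the Thorup--Zwick tree cover over to directed graphs with nonnegative edge weights. For each $k\ge1$ they construct a family of tree-pairs, each an in-tree and an out-tree with a common root. A vertex lies in $O(kn^{1/k})$ tree-pairs in expectation, and each ordered pair $(u,v)$ is joined in one of them by a path of length at most $\dist_G(u\to v)+(k-1)\dist_G(u\lra v)$, where $\dist_G(u\lra v)$ is the roundtrip distance.

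We give a short, self-contained proof of this theorem. Their proof prunes clusters and then shows that suitable paths survive. We instead assemble each cluster from the paths and cycles that it needs. The stretch bound is then built into the construction, and one exchange argument bounds the expected overlap by $kn^{1/k}$. The same argument lowers the overlap of prioritized covers from $O(k^2n^{1/k})$ to $O(kn^{1/k})$.
\end{abstract}

\section{Introduction}

Tree covers go back to the work of Awerbuch and Peleg~\cite{AP90} on sparse partitions. The aim is to represent a network by trees, so that any two vertices have a short path in one tree (small \emph{stretch}) while no vertex takes part in many trees (small \emph{overlap}). For weighted undirected graphs on $n$ vertices, Thorup and Zwick (TZ)~\cite{TZ05} achieved stretch $2k-1$ with expected overlap $O(kn^{1/k})$.

No such result holds for one-way distances in directed graphs, since a complete bipartite graph oriented from one side to the other needs all of its edges. One therefore measures the error against the \emph{roundtrip distance} $\dist_G(u\lra v)=\dist_G(u\to v)+\dist_G(v\to u)$ of Cowen and Wagner~\cite{CW00}. Roditty, Thorup, and Zwick~\cite{RTZ08} obtained covers of roundtrip stretch $2k+\varepsilon$, and Cen, Duan, and Gu~\cite{CDG20} obtained spanners of roundtrip stretch $2k-1$. Both works treat each distance scale separately and lose a logarithmic factor in size.

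Chechik and Lifshitz~\cite{CL26} removed this loss. Their main theorem gives a cover of expected overlap $O(kn^{1/k})$ with \emph{$k$-strong stretch}: the distance from $u$ to $v$ is preserved up to an additive error of $(k-1)\dist_G(u\lra v)$.

\paragraph{Main problem.}
The only proofs of this theorem that we know are the two in~\cite{CL26}. The first (Sections~4 and~5 there) prunes a roundtrip ball until it stabilizes as a \emph{strict cluster}. It then forms an \emph{expanded cluster} by filtering the strict cluster of one level with the radii of another. The second (Section~6.1 there) uses a nested sequence of single pruning rounds. Both recompute the radii from the resulting trees and force them to shrink from level to level. To bound the stretch, both select an extremal level, show that a radius at that level is attained by a pivot, and show that the required walk survives every deletion. We ask whether the theorem can be proved without these steps.

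\subsection{Our Results}

\paragraph{Strong tree covers.}
We reprove the main theorem of Chechik and Lifshitz~\cite[Theorem~1.2]{CL26} in full, with an explicit constant.

\begin{theorem}[$k$-Strong Tree Cover]
\label{thm:main}
Let $G$ be an $n$-vertex directed graph with nonnegative edge weights, and let $k\ge1$ be an integer. There is a random collection $\mathcal T$ of tree-pairs in $G$ with the following properties.
\begin{enumerate}
\item In every outcome, each ordered pair $(u,v)$ of finite roundtrip distance has a tree-pair $T\in\mathcal T$ with
\[
\dist_T(u\to v)\le \dist_G(u\to v)+(k-1)\dist_G(u\lra v).
\]
\item The expected overlap of each vertex is at most $kn^{1/k}$.
\end{enumerate}
\end{theorem}

The proof is Section~\ref{sec:main}, and it relies on no outside result. It has no pruning, pivots, shrinking rule, or extremal choice of level. Its only nonroutine step is the two-case exchange argument of Lemma~\ref{lem:exchange}.

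The construction takes $O(kn^4)$ time. Chechik and Lifshitz separately give much faster algorithms, as well as oracles with fast queries and routing schemes. We do not reprove those results.

\paragraph{Roundtrip, source-wise and prioritized covers.}
Our argument also recovers the $2k$-roundtrip and source-wise covers of~\cite[Theorems~1.1 and~1.8]{CL26}. For prioritized covers, it saves a factor of $k$ over the overlap bound $O(k^2n^{1/k})$ of~\cite[Theorem~1.9]{CL26}.

\begin{theorem}[Prioritized Strong Tree Cover]
\label{thm:prior}
Let $G$ and $k$ be as in Theorem~\ref{thm:main}, with $n\ge2$. Rank the vertices as $x_1,\ldots,x_n$, and put $q_j=\max\{1,\lceil k\log j/\log n\rceil\}$. There is a random collection of tree-pairs, of expected overlap at most $(2k-1)n^{1/k}$ at each vertex, that gives $q_j$-strong stretch to every ordered pair of finite roundtrip distance whose earlier endpoint in the ranking is $x_j$.
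\end{theorem}

\subsection{Related Work}

\paragraph{Directed tree covers.}
The closest work is~\cite{CL26}. Besides the theorem and the notion of strong stretch, we take three ideas from it. The levels are processed from the top down. The centers of one level are compared by the distances they would have one level higher. Vertices on a return path get a threshold one cycle length smaller than vertices on the forward path. Our contribution is the chain distance of Definition~\ref{def:chain} and the construction based on it.

\paragraph{Undirected covers and spanners.}
The sampling rates and the count in Lemma~\ref{lem:overlap} are those of TZ~\cite{TZ05}. Building clusters as unions of intersecting sets goes back to~\cite{AP90}. Discarding pairs once they have been handled follows the treatment of edges by Baswana and Sen~\cite{BS07}. Our chains relax the monotone paths used in the analysis of weighted spanners; see Bodwin~\cite{Bod23}.

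\paragraph{Source-wise and prioritized structures.}
In Section~\ref{sec:further} we sample only from the sources, following Roditty, Thorup, and Zwick~\cite{RTZ05}. We also force important vertices into high levels, following Elkin, Filtser, and Neiman~\cite{EFN15}.

\section{Preliminaries}

Throughout, $G=(V,E)$ is a directed graph on $n$ vertices with nonnegative edge weights, and $G[X]$ is the subgraph induced by $X\subseteq V$. As in~\cite{CL26}, only pairs of finite roundtrip distance are considered. A \emph{cycle} is a directed closed walk, possibly a single vertex and not necessarily simple. When we use set notation for a walk, we mean its vertex set.

\paragraph{Tree-pairs.}
Given a \emph{cluster} $X\subseteq V$ and a root $w\in X$, take a shortest-path tree into $w$ and a shortest-path tree out of $w$, both in $G[X]$. They span the vertices that reach $w$ and that are reached from $w$ in $G[X]$, respectively. Their union $T$ is the \emph{tree-pair} of $X$ rooted at $w$. It uses only vertices of $X$, and for all $u,v\in X$,
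\begin{equation}
\label{eq:tree}
\dist_T(u\to v)\le \dist_{G[X]}(u\to w)+\dist_{G[X]}(w\to v).
\end{equation}
The \emph{overlap} of a vertex counts the tree-pairs in which it appears.

\paragraph{Strong stretch.}
A collection of tree-pairs gives \emph{$q$-strong stretch} to $(u,v)$ if one of its members $T$ has $\dist_T(u\to v)\le\dist_G(u\to v)+(q-1)\dist_G(u\lra v)$.

\section{Technical Overview}

\subsection{The Obstacle}

TZ sample sets $A_0,\ldots,A_{k-1}$ of centers at rates $n^{-i/k}$. A vertex joins the cluster of $w\in A_i$ when it is closer to $w$ than to all of $A_{i+1}$, and this happens about $n^{1/k}$ times per level. With roundtrip distances the count stays the same, but the cycle joining $w$ to a member of its cluster may leave the cluster~\cite[Section~3.1]{CL26}. We cannot simply add that cycle, because one of its vertices may be very close to $A_{i+1}$ and lie on the cycles of many centers.

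\subsection{Chains of Pending Cycles}

We let a center travel only along the cycles of \emph{pending} pairs, meaning pairs that no higher level has served. A pair with cycle length $r$ is served at level $i$ when some center is within distance $ir$ of its forward path; see Figure~\ref{fig:chain}.

Being pending is a certificate of being far from the next sample. If a pair was not served at level $i+1$, its forward path is farther than $(i+1)r$ from $A_{i+1}$. Its whole cycle is then farther than $ir$ from $A_{i+1}$, since one trip around the cycle leads to the forward path. So a level-$i$ center may safely use this cycle if it has spent at most $ir$, the cycle included. We take this rule as the definition of distance. For example, the rule allows any sequence of at most $i$ pending cycles of nondecreasing lengths.

\begin{figure}[h]
\centering
\begin{tikzpicture}[>=Latex, thick, v/.style={circle,draw,inner sep=2pt}]
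\node[v,label=left:$w$] (w) at (0,0) {};
\node[v,label=below:$z_1$] (z) at (2,0) {};
\node[v,label=right:$x$] (x) at (5,0) {};
\node[v,label=above:$u$] (u) at (6.4,1) {};
\node[v,label=below:$v$] (t) at (6.4,-1) {};
\draw[->,bend left=50] (w) to (z);
\draw[->,bend left=50] (z) to (w);
\draw[->,bend left=45] (z) to (x);
\draw[->,bend left=45] (x) to (z);
\draw[->,blue,bend right=25] (u) to (x);
\draw[->,blue,bend right=25] (x) to (t);
\draw[->,dashed,bend right=70] (t) to (u);
\node at (1,0) {$C_{f_1}$};
\node at (3.5,0) {$C_{f_2}$};
\node[blue] at (5.4,1.1) {$P_e$};
\end{tikzpicture}
\caption{The center $w$ serves $e=(u,v)$ through a chain of two cycles. These cycles and the forward path $P_e$ enter its cluster. The dashed return path is not needed.}
\label{fig:chain}
\end{figure}

\section{$k$-Strong Tree Cover}
\label{sec:main}

\subsection{Construction}

For each ordered pair $e=(u,v)$, fix a shortest path $P_e$ from $u$ to $v$. Let $C_e$ be the cycle formed by $P_e$ and a shortest path back to $u$. Its length is $r_e=\dist_G(u\lra v)$.

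Algorithm~\ref{alg:cover} runs through the levels $i=k-1,\ldots,0$. We write $F_i$ for the set of pairs that are pending when level $i$ begins.

\begin{definition}[Chains]
\label{def:chain}
An \emph{$i$-chain} from $w$ to $y$ consists of vertices $w=z_0,z_1,\ldots,z_t=y$, where $t\ge0$, and pairs $f_1,\ldots,f_t\in F_i$, such that for every $1\le j\le t$,
\begin{equation}
\label{eq:chain}
z_{j-1},z_j\in C_{f_j}
\qquad\text{and}\qquad
r_{f_1}+\cdots+r_{f_j}\le i\,r_{f_j}.
\end{equation}
Its \emph{length} is $r_{f_1}+\cdots+r_{f_t}$. A center $w\in A_i$ \emph{serves} a pair $e\in F_i$ if some $i$-chain of length at most $i\,r_e$ leads from $w$ to a vertex of $P_e$. Such a chain is a \emph{witness}.
\end{definition}

\begin{algorithm}[H]
\SetAlgoNoEnd
\DontPrintSemicolon
$F_{k-1}\gets$ all ordered pairs of finite roundtrip distance; \ $\mathcal T\gets\emptyset$\;
\For{$i=k-1,\ldots,0$}{
  Put each vertex of $V$ into $A_i$ independently with probability $p_i=n^{-i/k}$\;
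  \ForEach{$w\in A_i$ that serves some pair}{
    $X(w,i)\gets$ the union, over all $e\in F_i$ served by $w$, of $P_e$ and the cycles of one witness\;
    Add to $\mathcal T$ the tree-pair of $X(w,i)$ rooted at $w$\;
  }
  $F_{i-1}\gets$ the pairs of $F_i$ served by no center of $A_i$\;
}
\Return{$\mathcal T$}\;
\caption{$\textsc{ChainCover}(G,k)$.}
\label{alg:cover}
\end{algorithm}

\medskip
Each cluster $X(w,i)$ contains $w$, since its witnesses start there. The sets $A_i$ are sampled independently of one another and need not be nested.

\subsection{Strong Stretch}

\begin{lemma}
\label{lem:stretch}
In every outcome, $\mathcal T$ gives $k$-strong stretch to every pair $e=(u,v)$.
\end{lemma}

\begin{proof}
We have $A_0=V$. So if $e$ is still pending at level $0$, then $u$ serves it by the chain with $t=0$. Hence $e$ is served at some level $i\le k-1$ by some center $w$, with a witness ending at some $x\in P_e$.

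Each cycle $C_{f_j}$ of the witness splits into a walk from $z_{j-1}$ to $z_j$ and a walk back. Thus $G[X(w,i)]$ contains walks from $x$ to $w$ and from $w$ to $x$ of total length at most $i\,r_e$. It also contains $P_e$. Follow $P_e$ from $u$ to $x$, go to $w$ and back, and continue along $P_e$ to $v$. By~\eqref{eq:tree}, the tree-pair $T$ of $X(w,i)$ satisfies $\dist_T(u\to v)\le\dist_G(u\to v)+i\,r_e$.
\end{proof}

\subsection{Overlap}

Let $D_i(w,y)$ be the minimum length of an $i$-chain from $w$ to $y$, or $\infty$ if there is none. The minimum is attained, as only finitely many sums of the numbers $r_f$ lie below any given bound.

\begin{lemma}[Exchange]
\label{lem:exchange}
If $i\le k-2$ and $y\in X(w,i)$, then $D_{i+1}(w,y)<D_{i+1}(w',y)$ for every $w'\in A_{i+1}$.
\end{lemma}

\begin{proof}
We use two facts that are immediate from Definition~\ref{def:chain}.
\begin{enumerate}
\item[(a)] Every $i$-chain is an $(i+1)$-chain, because $F_i\subseteq F_{i+1}$.
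\item[(b)] Let $f\in F_{i+1}$. If an $(i+1)$-chain of length at most $i\,r_f$ ends on $C_f$, then appending $f$ gives an $(i+1)$-chain of length at most $(i+1)r_f$ to any chosen vertex of $C_f$.
\end{enumerate}
Fix $w'\in A_{i+1}$. The vertex $y$ entered $X(w,i)$ when $w$ served some $e\in F_i$, in one of two ways.

\smallskip
\emph{Case 1: $y\in P_e$.} The witness has length at most $i\,r_e$ and ends on $C_e$, so (a) and (b) give $D_{i+1}(w,y)\le(i+1)r_e$. Since $e\in F_i$, the center $w'$ did not serve $e$ at level $i+1$. Hence $D_{i+1}(w',y)>(i+1)r_e$.

\smallskip
\emph{Case 2: $y\in C_f$ for a pair $f=f_j$ of the witness.} Cut the witness after $f_j$ and replace $z_j$ by $y$. By~\eqref{eq:chain} and (a), this shows $D_{i+1}(w,y)\le i\,r_f$. If also $D_{i+1}(w',y)\le i\,r_f$, then (b) would extend a chain from $w'$ to a vertex of $P_f$, and $w'$ would have served $f$ at level $i+1$. This contradicts $f\in F_i$. Hence $D_{i+1}(w',y)>i\,r_f$.
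\end{proof}

\begin{lemma}
\label{lem:overlap}
At each level $i$, a given vertex $y$ lies in at most $n^{1/k}$ clusters in expectation.
\end{lemma}

\begin{proof}
At level $k-1$, the expected number of centers is $np_{k-1}=n^{1/k}$.

Let $i\le k-2$, and condition on $A_{i+2},\ldots,A_{k-1}$. This fixes $F_{i+1}$, and hence $D_{i+1}$, while $A_i$ and $A_{i+1}$ remain independent samples. List $V$ as $w_1,\ldots,w_n$ in nondecreasing order of $D_{i+1}(\cdot,y)$, with ties broken by a fixed rule. By Lemma~\ref{lem:exchange}, $y\in X(w_t,i)$ requires that $w_t\in A_i$ and that none of $w_1,\ldots,w_t$ is in $A_{i+1}$. The expected number of such indices $t$ is
\[
\sum_{t=1}^n p_i(1-p_{i+1})^t\le \frac{p_i}{p_{i+1}}=n^{1/k}.
\qedhere
\]
\end{proof}

Summing over the $k$ levels bounds the expected overlap by $kn^{1/k}$. Together with Lemma~\ref{lem:stretch}, this proves Theorem~\ref{thm:main}.

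\paragraph{Running time.}
The values $D_i(w,\cdot)$ and their chains are found by Dijkstra's algorithm. When the first vertex of a pending cycle $C_f$ is settled, at value $c$, we offer $c+r_f$ to all vertices of $C_f$, provided that $c+r_f\le i\,r_f$. There are at most $n^2$ cycles with $O(n)$ vertices each, so one cluster takes $O(n^3)$ time. There are at most $kn$ clusters.

\section{Further Applications}
\label{sec:further}

This section is not needed for Theorem~\ref{thm:main}. We first record what its proof gives in general. A \emph{request} $e$ consists of a cycle $C_e$ of length $r_e$, a nonempty vertex set $P_e\subseteq C_e$, and an \emph{offset} $s_e\in\{0,\ldots,k-1\}$.

\begin{lemma}
\label{lem:general}
Fix finitely many requests, a number $\beta\ge1$, and probabilities $p_i(w)$ for $0\le i\le k-1$ and $w\in V$. Suppose that $p_i(w)\le\beta\,p_{i+1}(w)$ for all $w$ and all $i\le k-2$, and that each $P_e$ contains a vertex $w$ with $p_{s_e}(w)=1$. Then there is a random collection of rooted clusters with the following properties.
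\begin{enumerate}
\item For each request $e$, some cluster contains $P_e$ and a cycle of length at most $(k-1-s_e)r_e$ through its root and a vertex of $P_e$.
\item Each vertex lies in at most $(k-1)\beta+\sum_w p_{k-1}(w)$ clusters in expectation.
\end{enumerate}
\end{lemma}

\begin{proof}
Run Algorithm~\ref{alg:cover} on the requests, putting $w$ into $A_i$ with probability $p_i(w)$. In Definition~\ref{def:chain}, replace the bounds $i\,r_{f_j}$ and $i\,r_e$ by $(i-s_{f_j})r_{f_j}$ and $(i-s_e)r_e$. A request $e$ that is still pending at level $s_e$ is served there by a chain with $t=0$. So every request is served, and the cycles of its witness combine into the cycle required in the first property.

The proof of Lemma~\ref{lem:exchange} uses only that $F_i\subseteq F_{i+1}$, that $\emptyset\ne P_f\subseteq C_f$, and that the bound attached to $f$ grows by $r_f$ per level. It therefore still applies. For $i\le k-2$, the sum in Lemma~\ref{lem:overlap} becomes
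\[
\sum_t p_i(w_t)\prod_{\ell\le t}\bigl(1-p_{i+1}(w_\ell)\bigr)
\le
\beta\sum_t p_{i+1}(w_t)\prod_{\ell<t}\bigl(1-p_{i+1}(w_\ell)\bigr)
=\beta\Pr[A_{i+1}\ne\emptyset]\le\beta .
\]
The top level has $\sum_w p_{k-1}(w)$ centers in expectation.
\end{proof}

When $e$ is the request of a pair, with $P_e$ and $C_e$ as in Section~\ref{sec:main}, the detour in Lemma~\ref{lem:stretch} turns the first property into $(k-s_e)$-strong stretch.

\subsection{Roundtrip and Source-wise Covers}

Take $p_i(w)=n^{-i/k}$, $\beta=n^{1/k}$ and zero offsets. For each pair $e=(u,v)$, add a second request in which $P_e$ is replaced by all of $C_e$. In a cluster that serves this request, each of $u$ and $v$ lies on a cycle through the root of length at most $k\,r_e$. Applying~\eqref{eq:tree} in both directions gives $\dist_T(u\lra v)\le2k\,\dist_G(u\lra v)$. Thus one cover of expected overlap at most $kn^{1/k}$ has both $k$-strong stretch and $2k$-roundtrip stretch.

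For a nonempty source set $S\subseteq V$, use only the pairs with an endpoint in $S$, again with zero offsets. Set $p_i(w)=|S|^{-i/k}$ on $S$ and $p_i(w)=0$ elsewhere, and take $\beta=|S|^{1/k}$. These pairs get $k$-strong stretch, and the expected overlap is at most $k|S|^{1/k}$.

\subsection{Prioritized Covers}

\begin{proof}[Proof of Theorem~\ref{thm:prior}]
Give offset $k-q_j$ to each pair whose earlier endpoint is $x_j$, and set
\[
p_i(x_j)=\min\bigl\{1,\;n^{(k-q_j-i)/k}\bigr\}.
\]
Then $p_{k-q_j}(x_j)=1$, and Lemma~\ref{lem:general} applies with $\beta=n^{1/k}$. Each such pair gets $q_j$-strong stretch. For each $q\in\{1,\ldots,k\}$, at most $n^{q/k}$ indices $j$ have $q_j=q$, and each of them has $p_{k-1}(x_j)=n^{(1-q)/k}$. Hence $\sum_j p_{k-1}(x_j)\le kn^{1/k}$, and the expected overlap is at most $(2k-1)n^{1/k}$.
\end{proof}

\paragraph{Use of AI.}
This paper, including its proofs, was written by an AI system. It has not been refereed.

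\end{document}
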